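# CP symmetry tests in cascade-anticascade pairs with unknown efficiency and unknown production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a $\Xi\bar\Xi$ pair decaying through $\Xi\to\Lambda\pi$, $\Lambda\to p\pi^-$ and the conjugate chain, when neither the spin state of the pair nor the detection efficiency is known. The efficiency is only required to factorize between the two chains at given production kinematics. We prove that all six decay parameters are determined, up to signs, if and only if the two spins are correlated. We construct a fit that needs no Monte Carlo normalization and attains the information bound, and we bound its errors in closed form for every spin state. For the phase $\phi_\Xi$, which gives access to the weak phase, the information lost is exactly that of a single-tag measurement. Its error is unchanged for unpolarized cascades and grows by 11% in $J/\psi\to\Xi^-\bar\Xi^+$ at maximal transverse polarization.

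---

Violation of the combined charge conjugation and parity (CP) symmetry is known in strange, charm and beauty mesons, and has recently been observed in a beauty baryon [1]. It has not been seen in hyperons. A decay $D$ such as $\Xi^-\to\Lambda\pi^-$ or $\Lambda\to p\pi^-$ is characterized by an asymmetry $\alpha_D$ and a phase $\phi_D$ [2]. Comparison with the antiparticle provides the tests [3]

$$
A_D=\frac{\alpha_D+\alpha_{\bar D}}{\alpha_D-\alpha_{\bar D}},\qquad \Delta\phi_\Xi=\frac{\phi_\Xi+\phi_{\bar\Xi}}{2}. \tag{1}
$$

The second is of special interest, since it is proportional to the weak phase difference and is not suppressed by the small strong phase. The most precise result, $\Delta\phi_\Xi=(0.6\pm5.1\pm0.2)\times10^{-3}$, comes from $5.8\times10^5$ $J/\psi\to\Xi^-\bar\Xi^+$ events at BESIII [4]. The Standard Model expectation is of order $10^{-4}$ [5].

This measurement rests on an observation by Adlarson and Kupsc [6]. Using the formalism of Ref. [7], they showed numerically that spin correlations separate all the decay parameters even when the cascades are unpolarized. The method was first applied in Ref. [8]. Salone *et al.* [5] derived analytic approximations to its uncertainties and included longitudinal beam polarization; transverse beam polarization was treated in Ref. [9].

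These works assume a model of the production density matrix and a known efficiency, which in practice is taken from simulation. BESIII assigns reconstruction uncertainties of $(1\text{–}3)\times10^{-4}$ to the decay parameters [4]. That is negligible today, but comparable to the statistical errors expected at a Super Tau-Charm Facility (STCF) [10].

In this Letter we remove both inputs. For an arbitrary spin state and an arbitrary factorized efficiency we establish four results.

1. The six decay parameters are determined, up to signs, exactly when the spins are correlated. Any open region of acceptance is sufficient, and neither polarization nor entanglement is required.
2. The two unknown efficiency functions can be replaced in the fit by two four-vectors computed from the data. The resulting estimator is asymptotically optimal.
3. Its errors obey a closed-form bound, Eq. (11), set by the norm of the connected spin correlation matrix.
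4. The precision of $\phi_\Xi$ follows from the conventional double-tag and single-tag precisions through an identity, Eq. (17).

Canceling an efficiency in a ratio is an old idea. It underlies cross-ratio polarimetry [11], the use of oppositely polarized hyperon beams [12], and event mixing in hyperon spin correlations [13]. Pei *et al.* [14] eliminate the unknown analyzing powers in $\Lambda\bar\Lambda$ pairs, but need information on the production to do so. In statistics, distributions known up to a factor in each variable are called odds-ratio models, and their likelihood theory is established [15]. Our fit is an instance of that approach. To our knowledge, the determination of the cascade parameters in this setting, the reduction to four-vectors, and results 3 and 4 are new.

We begin with the joint distribution and the proof that it fixes the parameters. We then construct the fit, derive its precision, and compare with Ref. [6].

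Let $\mathbf n$ be the $\Lambda$ direction in the $\Xi$ rest frame and $\mathbf m$ the proton direction in the $\Lambda$ rest frame, with the axes carried over by the boost along $\mathbf n$. We write $x=(\mathbf n,\mathbf m)$ and $c=\mathbf n\cdot\mathbf m$, and $dx$ is the normalized isotropic measure. The subscript $\perp$ denotes the part of a vector perpendicular to $\mathbf n$. The parameters of the chain are $u=(\alpha,\lambda,\phi)\equiv(\alpha_\Xi,\alpha_\Lambda,\phi_\Xi)$, and $\zeta=\sqrt{1-\alpha^2}$. By the Lee–Yang formula [2], a cascade with polarization $\mathbf P$ decays with density $a_0+\mathbf a\cdot\mathbf P$, where

$$
a_0=1+\alpha\lambda c,\qquad \mathbf a=(\alpha+\lambda c)\,\mathbf n+\lambda\zeta\,R_\phi\mathbf m_\perp \tag{2}
$$

and $R_\phi$ rotates by $\phi$ about $\mathbf n$. The four-vector $a=(a_0,\mathbf a)$ is the product of the two decay matrices of Ref. [7]. We assume $0<|\alpha|,|\lambda|<1$ throughout. The analyzing vector $\mathbf v=\mathbf a/a_0$ satisfies

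$$
\mathbf v^2=1-\frac{(1-\alpha^2)(1-\lambda^2)}{a_0^2}, \tag{3}
$$

so it fills a spherical shell inside the unit ball. Bars denote the corresponding antibaryon quantities, and $y=(\bar{\mathbf n},\bar{\mathbf m})$.

A general state of the pair is a real $4\times4$ matrix $C$ with $C_{00}=1$. It contains the polarizations $\mathbf P$, $\bar{\mathbf P}$ and the $3\times3$ correlation matrix $T$. The joint decay distribution is

$$
W=a^{T}C\bar a=a_0\bar a_0\,w,\qquad w=1+\mathbf P\cdot\mathbf v+\bar{\mathbf P}\cdot\bar{\mathbf v}+\mathbf v\cdot T\bar{\mathbf v}, \tag{4}
$$

and is strictly positive. The spins are correlated when the connected matrix $\Gamma=T-\mathbf P\bar{\mathbf P}^{T}$ is nonzero.

We divide the production kinematics, for example the $\Xi$ direction, into finitely many cells $t$. Our assumption about the experiment is that the recorded density in each cell has the form

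$$
\mathcal P_t(x,y)=\varepsilon_t(x)\,\bar\varepsilon_t(y)\;a(x)^{T}C_t\,\bar a(y). \tag{5}
$$

The matrices $C_t$ and the bounded nonnegative functions $\varepsilon_t$, $\bar\varepsilon_t$ are all unknown and unrelated. Each function must be positive on some open set and may vanish elsewhere. The normalization is absorbed in these functions, and we omit $t$ when discussing a single cell.

Our first result is the following. *If $\Gamma\ne0$ in at least one cell, Eq. (5) fixes $\phi$, and fixes $(\alpha,\lambda)$ up to a common sign. The same holds for the antibaryon. If $\Gamma=0$ in all cells, it puts no constraint on the decay parameters.*

The last statement is immediate: for $\Gamma=0$ the function $W$ factorizes and can be absorbed in $\varepsilon\bar\varepsilon$.

For $\Gamma\neq0$, the $\Xi$ polarization at given $y$ is $\mathbf P+\Gamma\bar{\mathbf v}/(1+\bar{\mathbf P}\cdot\bar{\mathbf v})$. This is a nonconstant analytic function of $y$. There are therefore accepted points $y_1,y_2$ at which the four-vectors $k=\bar\varepsilon(y_1)C\bar a(y_1)$ and $l=\bar\varepsilon(y_2)C\bar a(y_2)$ are linearly independent. The function $\varepsilon(x)$ cancels in $\mathcal P(x,y_1)/\mathcal P(x,y_2)$. Any second, primed description of the same data must thus satisfy

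$$
(k^{T}a)(l'^{T}a')=(l^{T}a)(k'^{T}a') \tag{6}
$$

on the accepted region, and by analyticity for all $x$. Since $l_0>0$, we can subtract a multiple of $l$ from $k$, and the same multiple of $l'$ from $k'$, to obtain $k_0=0$ and $\mathbf k\ne0$.

At fixed $\mathbf n$, the four-vector $a$ is a linear function of $(m_0,\mathbf m)$, evaluated at $m_0=1$. This linear map has determinant $\lambda^3\zeta^4\ne0$. The difference of the two sides of Eq. (6) is a quadratic form that vanishes on the cone $m_0^2=\mathbf m^2$, so it is a multiple of $m_0^2-\mathbf m^2$. It also vanishes on the two-dimensional plane $k^Ta=l^Ta=0$. The cone contains no such plane, so the multiple is zero.

Equation (6) is therefore an identity between products of linear forms. The forms $k^Ta$ and $l^Ta$ are independent and $l'^Ta'$ is nonzero. Unique factorization then gives $k'^Ta'=\kappa(\mathbf n)\,k^Ta$ with $\kappa\ne0$. Comparing the coefficients of $m_0$, $c$ and $\mathbf m_\perp$,

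$$
\begin{aligned}
k'_0+\alpha'\,\mathbf k'\!\cdot\mathbf n&=\kappa\,\alpha\;\mathbf k\cdot\mathbf n,\\
\lambda'(\alpha'k'_0+\mathbf k'\!\cdot\mathbf n)&=\kappa\,\lambda\;\mathbf k\cdot\mathbf n,\\
\lambda'\zeta'R_{-\phi'}\mathbf k'_\perp&=\kappa\,\lambda\zeta\,R_{-\phi}\mathbf k_\perp .
\end{aligned} \tag{7}
$$

For $\mathbf n\parallel\mathbf k$ the third line gives $\mathbf k'=r\mathbf k$ for some number $r$. For all other $\mathbf n$ it reads $r\lambda'\zeta'e^{-i\phi'}=\kappa\lambda\zeta e^{-i\phi}$, so $r\ne0$ and $\kappa$ is constant there. The first line now requires $k_0'=0$ and $r\alpha'=\kappa\alpha$, and the second requires $r\lambda'=\kappa\lambda$. The third line reduces to $\zeta'=\zeta$ and $\phi'=\phi$. Hence $|\alpha'|=|\alpha|$ and $\kappa/r=\pm1$, which proves the claim. The known signs of $\alpha_\Lambda$ and $\alpha_{\bar\Lambda}$ remove the remaining ambiguity.

The two-step decay is essential. For $\Lambda\bar\Lambda$ pairs one has $a=(1,\lambda\mathbf m)$, and an increase of $|\lambda|$ can always be compensated by reducing $\mathbf P$ and $T$. In the cascade chain the ratio $\zeta$ of transverse to longitudinal spin transfer fixes $|\alpha|$, and with it the scale of the analyzer. The proof also uses nothing about the antibaryon except that two of its outcomes select different $\Xi$ polarizations.

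We now turn to the fit. Let $\omega$ collect $u$, $\bar u$ and the 15 free elements of each $C_t$. Cells with $\Gamma=0$ are discarded. For the $N_t$ events of a cell define

$$
\ell_t=\sum_{i=1}^{N_t}\ln\frac{(a_i^TC\bar a_i)\,(b^TC\bar b)}{(a_i^TC\bar b)\,(b^TC\bar a_i)}, \tag{8}
$$

where the four-vectors $b$ and $\bar b$ solve

$$
b=\frac{b^TC\bar b}{N_t}\sum_i\frac{a_i}{a_i^TC\bar b},\qquad
\bar b=\frac{b^TC\bar b}{N_t}\sum_i\frac{\bar a_i}{b^TC\bar a_i}. \tag{9}
$$

The estimate of $\omega$ maximizes $\sum_t\ell_t$. The scales of $b$ and $\bar b$ drop out, so the detector enters through six numbers per cell, all obtained from the data.

Sinkhorn's theorem [16] states that a positive square matrix can be made doubly stochastic by positive row and column factors. These factors are unique up to scale and are found by alternating normalization. Applied to the matrix $a_i^TC\bar a_j$, it shows that Eq. (9) has a solution, which can be found by iteration. Equation (9) also makes $\ell_t$ stationary in $b$ and $\bar b$, so they may be held fixed when differentiating with respect to $\omega$.

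To state the precision of the fit, let $s=\delta\ln W$ be the score of a variation $\delta\omega$. A change of the efficiencies adds a term $f(x)+g(y)$ to the score in each cell. The information that remains per event is the quadratic form

$$
I(\delta\omega)=\min_{f,g}E\big[(s+f+g)^2\big], \tag{10}
$$

where $E$ is the expectation value. No regular estimator based on $N$ events has an asymptotic covariance below $I^{-1}/N$ [17]. *For fixed cells and $N\to\infty$, the fit of Eqs. (8) and (9) has a consistent, asymptotically normal solution with this covariance.* The proof has three steps; that $I$ is nonsingular is shown after Eq. (16).

First, the fit equations hold on average for every efficiency. Take $b=\int\varepsilon a\,dx$ and $\bar b=\int\bar\varepsilon\bar a\,dy$, so that $b^TC\bar b=1$. The marginal densities are $\varepsilon\,a^TC\bar b$ and $\bar\varepsilon\,b^TC\bar a$, and Eq. (9) is satisfied in expectation. Let $d_a$, $d_C$ and $d_{\bar a}$ be the contributions of $a$, $C$ and $\bar a$ to the derivative of $\iint\varepsilon\bar\varepsilon W$ with respect to $\omega$. The four factors in Eq. (8) give the mean derivative

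$$
(d_a+d_C+d_{\bar a})+d_C-(d_a+d_C)-(d_C+d_{\bar a})=0 .
$$

Second, the averaged Eq. (9) is nondegenerate. Fix the scales by $\delta b^TC\bar b=b^TC\delta\bar b=0$, and put $F(x)=a^TC\delta\bar b/a^TC\bar b$ and $G(y)=\delta b^TC\bar a/b^TC\bar a$. A zero mode obeys $\delta b=-\int\varepsilon aF\,dx$ and $\delta\bar b=-\int\bar\varepsilon\bar aG\,dy$. These relations imply $G=-E[F|y]$ and $F=-E[G|x]$, and hence $E[(F+G)^2]=0$. The accepted region is a product set, so $F$ and $G$ are constant. Their means vanish, and therefore $\delta b=\delta\bar b=0$.

Third, all the functions involved are smooth and bounded near the true point. We can thus eliminate $b$ and $\bar b$ by the implicit function theorem and linearize. Each event then contributes to the fit equation a term $\psi$, equal to $s$ plus a function of $x$ plus a function of $y$. Differentiating the identity of the first step with respect to the efficiencies gives $E[\psi(f+g)]=0$ for all $f,g$. So $\psi$ is the minimizing combination in Eq. (10). Differentiating the same identity with respect to $\omega$ shows that the slope of the fit equation is $-E[\psi s^T]=-E[\psi\psi^T]=-I$. The central limit theorem gives the covariance $I^{-1}/N$.

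Next we evaluate the precision. As in Ref. [6], we take the true efficiency to be constant, but here the fit does not know this. Define $\langle X\rangle=\int a_0X\,dx$, and similarly for the antibaryon. Let $V=\langle\mathbf v^2\rangle$ and $\|\Gamma\|^2=\mathrm{tr}\,\Gamma^T\Gamma$, and let $\pi_t$ be the fraction of events in cell $t$. *For every production state and every variation of the $C_t$,*

$$
I\ \ge\ \frac{\bar V\mathcal K}{9}\,\delta u^TH\,\delta u+\frac{V\bar{\mathcal K}}{9}\,\delta\bar u^T\bar H\,\delta\bar u, \tag{11}
$$

*where*

$$
\mathcal K=\sum_t\frac{\pi_t\,\|\Gamma_t\|^2}{1+2\mathbf P_t^2},\qquad
H_{jk}=\langle\partial_j\mathbf v\cdot\partial_k\mathbf v\rangle-\frac{\langle\mathbf v\cdot\partial_j\mathbf v\rangle\langle\mathbf v\cdot\partial_k\mathbf v\rangle}{V}. \tag{12}
$$

The derivatives are taken with respect to the components of $u$, and $\bar{\mathcal K}$ contains $\bar{\mathbf P}$ in place of $\mathbf P$. The production enters only through $\mathcal K$ and $\bar{\mathcal K}$, and the decays only through $V$, $H$ and their conjugates. No expansion in the decay parameters is made.

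It suffices to prove Eq. (11) in one cell. Let $\mathbf D$ be the variation of $\mathbf v$ caused by $\delta u$, and set $\boldsymbol\eta=\mathbf D-\mathbf v\langle\mathbf v\cdot\mathbf D\rangle/V$. Then $\langle\boldsymbol\eta\cdot\mathbf v\rangle=0$ and $\langle\boldsymbol\eta\cdot\mathbf D\rangle=\langle\boldsymbol\eta^2\rangle=\delta u^TH\delta u$.

At fixed $c$ the vectors $\mathbf v$, $\mathbf D$ and $\boldsymbol\eta$ rotate rigidly with $(\mathbf n,\mathbf m)$, whose orientation is uniformly distributed. They lie in one plane, and a half turn about its normal reverses all three. Any product of an odd number of their components therefore averages to zero. Isotropy also gives $\langle\eta_iv_j\rangle=0$. Consequently

$$
\langle\eta_i\,q(\mathbf v)\rangle=0\quad\text{for every polynomial }q\text{ of degree at most two.} \tag{13}
$$

With $p=\mathbf P\cdot\mathbf v$, Eq. (4) gives $E[\bar{\mathbf v}|x]=\frac{\bar V}{3}[\bar{\mathbf P}+\Gamma^T\mathbf v/(1+p)]$ and $E[\bar v_i\bar v_j|x]=\bar V\delta_{ij}/3$. Consider the test function

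$$
h_1=(1+p)\,\boldsymbol\eta\cdot\Gamma\big(\bar{\mathbf v}-E[\bar{\mathbf v}|x]\big)
=\boldsymbol\eta\cdot\Gamma\Big[(1+p)\Big(\bar{\mathbf v}-\tfrac{\bar V}{3}\bar{\mathbf P}\Big)-\tfrac{\bar V}{3}\Gamma^T\mathbf v\Big]. \tag{14}
$$

It has zero mean at fixed $x$, so it is orthogonal to every $f(x)$. Any $g(y)$, any score of $C$ and any score of $\bar u$ becomes $a_0$ times an affine function of $\mathbf v$ when multiplied by $W$. By Eq. (13), $h_1$ is orthogonal to these as well.

The score of $u$ is $\delta a_0/a_0+\mathbf D\cdot(\mathbf P+T\bar{\mathbf v})/w$, and its first term depends on $x$ only. Dropping the odd products, we find

$$
E[h_1(s+f+g)]=\frac{\langle\boldsymbol\eta\cdot\mathbf D\rangle}{3}\,\frac{\bar V}{3}\,\mathrm{tr}\big[\Gamma(T^T-\bar{\mathbf P}\mathbf P^T)\big]
=\frac{\bar V}{9}\|\Gamma\|^2\langle\boldsymbol\eta^2\rangle\equiv Q. \tag{15}
$$

A conditional variance does not exceed the conditional second moment, so

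$$
E[h_1^2]\le\frac{\bar V}{3}\big\langle(1+p)^3|\Gamma^T\boldsymbol\eta|^2\big\rangle
=\frac{\bar V}{3}\big\langle(1+3p^2)|\Gamma^T\boldsymbol\eta|^2\big\rangle\le\Big(1+\tfrac95\mathbf P^2\Big)Q .
$$

The last step uses $\mathbf v^2<1$ and the following fact. For a fixed vector $\mathbf e$, the orientation average of $(\mathbf e\cdot\boldsymbol\eta)^2(\mathbf P\cdot\mathbf v)^2$ is at most $\mathbf e^2\boldsymbol\eta^2\mathbf P^2\mathbf v^2/5$, by the Cauchy–Schwarz inequality.

Define $h_2$ and $\bar Q$ in the same way with the two chains exchanged. By Eq. (13), only the term cubic in both $\mathbf v$ and $\bar{\mathbf v}$ survives in the cross product:

$$
E[h_1h_2]=\big\langle(\boldsymbol\eta\cdot\Gamma\bar{\mathbf v})(\mathbf P\cdot\mathbf v)(\mathbf v\cdot\Gamma\bar{\boldsymbol\eta})(\bar{\mathbf P}\cdot\bar{\mathbf v})(\mathbf v\cdot T\bar{\mathbf v})\big\rangle .
$$

Isotropy gives $\langle\eta_iv_jv_kv_l\rangle=\nu(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$. Here $\nu=\langle(\boldsymbol\eta\cdot\mathbf v)(\mathbf v^2-\frac12)\rangle$, so $\nu^2\le V\langle\boldsymbol\eta^2\rangle/4$. The singular values of $T$ are at most one, so each of the nine resulting contractions is bounded by $\sqrt3\,|\mathbf P||\bar{\mathbf P}|\,\|\Gamma\|^2$. Hence

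$$
|E[h_1h_2]|\le\frac{9\sqrt3}{100}|\mathbf P||\bar{\mathbf P}|\sqrt{Q\bar Q}\le\frac15|\mathbf P||\bar{\mathbf P}|\sqrt{Q\bar Q}. \tag{16}
$$

Now take

$$
h=\frac{h_1}{1+2\mathbf P^2}+\frac{h_2}{1+2\bar{\mathbf P}^2},\qquad B=\frac{Q}{1+2\mathbf P^2}+\frac{\bar Q}{1+2\bar{\mathbf P}^2}.
$$

The estimates above give $E[h(s+f+g)]=B$ and $E[h^2]\le B$. The Cauchy–Schwarz inequality yields $I\ge B$, which is Eq. (11).

The matrix $H$ is positive definite. The components of $\mathbf v$ along and across $\mathbf n$ are $v_\parallel=(\alpha+\lambda c)/a_0$ and $v_\perp=\lambda\zeta\sqrt{1-c^2}/a_0$. A null vector of $H$ means $\mathbf D=\kappa\mathbf v$ with constant $\kappa$. The component along $\mathbf n\times\mathbf v$ gives $\delta\phi=0$, and the $c$ dependence of $\delta\ln|v_\perp|$ gives $\delta(\alpha\lambda)=0$. The longitudinal component then gives $\delta\alpha=\kappa\alpha$ and $\delta\lambda=\kappa\lambda$. Thus $2\kappa\alpha\lambda=0$ and $\delta u=0$.

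It follows that $I$ is nonsingular for any admissible efficiency. If $I(\delta\omega)=0$, then $s$ is a function of $x$ plus a function of $y$ on the accepted region, and by analyticity everywhere. The information then also vanishes for constant efficiency, and Eq. (11) forces $\delta u=\delta\bar u=0$.

To treat the remaining variation $\delta C$, let $W_1$ and $W_2$ be the independent linear forms in $a$ obtained at $y_1$ and $y_2$. Then $\delta W_1W_2-\delta W_2W_1$ is a constant times $W_1W_2$. This is a polynomial identity, because $\mathbf v$ fills an open set. So $W_1$ divides $\delta W_1$, and $s$ does not depend on $x$. By symmetry it does not depend on $y$, and $C_{00}=1$ gives $\delta C=0$.

For the phase the information can be found exactly. We use the term sensitivity, denoted by $\sigma$, for the standard error times $\sqrt N$ [6]. Let $\sigma_{\rm DT}$ and $\sigma_{\rm ST}$ refer to the conventional double-tag and single-tag fits, in which the constant efficiency is known. *For every production state, $\phi$ is uncorrelated with all other parameters, and*

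$$
\frac1{\sigma^2(\phi)}=\frac1{\sigma_{\rm DT}^2(\phi)}-\frac1{\sigma_{\rm ST}^2(\phi)}. \tag{17}
$$

To see this, note that $\partial_\phi\mathbf v=\mathbf n\times\mathbf v$. The double-tag score is $(\mathbf n\times\mathbf v)\cdot\mathbf Y_1$, with $\mathbf Y_1=(\mathbf P+T\bar{\mathbf v})/w$. Its mean at fixed $x$ is the single-tag score $(\mathbf n\times\mathbf v)\cdot\mathbf Y_0$, with $\mathbf Y_0=\mathbf P/(1+p)$. Their difference is $\psi_\phi=(\mathbf n\times\mathbf v)\cdot\mathbf Y$, where $\mathbf Y=\mathbf Y_1-\mathbf Y_0$. It is orthogonal to every function of $x$, and its variance is the difference of the two variances.

Now hold $c$, $\mathbf v$ and $y$ fixed. This fixes $\mathbf Y$, while the azimuth $\chi$ of $\mathbf n$ about $\mathbf v$ is uniformly distributed. If $\chi$ is measured from $\mathbf Y$, then $\psi_\phi\propto\sin\chi$. Therefore $\psi_\phi$ is orthogonal to every $g(y)$ and to the scores of $C$ and $\bar u$, none of which depends on $\chi$.

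Up to functions of $x$, the scores of $\alpha$ and $\lambda$ are $\partial_j\mathbf v\cdot\mathbf Y$. Since $\partial_j\mathbf v$ lies in the plane of $\mathbf n$ and $\mathbf v$, these are even in $\chi$ and also orthogonal to $\psi_\phi$. Hence $\psi_\phi$ is the minimizing combination in Eq. (10), and it decouples from all other parameters. The same argument with $\mathbf Y_1$ or $\mathbf Y_0$ shows that $\phi$ decouples in both conventional fits, as found numerically for the double tag in Ref. [6]. The variances of the two scores are thus $\sigma_{\rm DT}^{-2}$ and $\sigma_{\rm ST}^{-2}$, which proves Eq. (17).

For an unpolarized cascade the single-tag score vanishes. Ignorance of the efficiency and of the production then costs nothing for $\phi_\Xi$.

To obtain numbers we need only the derivatives

$$
\begin{aligned}
a_0^2\,\partial_\alpha(v_\parallel,v_\perp)&=\Big(1-\lambda^2c^2,\ -\frac{\lambda}{\zeta}(\alpha+\lambda c)\sqrt{1-c^2}\Big),\\
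a_0^2\,\partial_\lambda(v_\parallel,v_\perp)&=\Big(\zeta^2c,\ \zeta\sqrt{1-c^2}\Big),
\end{aligned} \tag{18}
$$

together with $H_{\phi\phi}=\langle v_\perp^2\rangle$ and $H_{\phi\alpha}=H_{\phi\lambda}=0$. Every average is an elementary integral $\frac12\int_{-1}^1a_0X\,dc$ of a rational function. For example, $V=1-(1-\alpha^2)(1-\lambda^2)\,\mathrm{artanh}(\alpha\lambda)/(\alpha\lambda)$.

For a direct comparison we keep the inputs of Ref. [6], $\alpha=-0.392$ and $\lambda=0.750$, with opposite signs for the antibaryon. They give $V=0.6185$ and

$$
H_{\alpha\alpha}=0.8414,\quad H_{\alpha\lambda}=0.4541,\quad H_{\lambda\lambda}=0.3286,\quad H_{\phi\phi}=0.3231 .
$$

Inverting Eq. (11), for $\bar{\mathcal K}=\mathcal K$,

$$
\sigma(\alpha_\Xi)\le\frac{8.25}{\sqrt{\mathcal K}},\quad
\sigma(\alpha_\Lambda)\le\frac{13.2}{\sqrt{\mathcal K}},\quad
\sigma(\phi_\Xi)\le\frac{6.72}{\sqrt{\mathcal K}},\quad
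\sigma(A_\Xi-A_\Lambda)\le\frac{7.52}{\sqrt{\mathcal K}}. \tag{19}
$$

A spin singlet has $\mathcal K=3$. For $e^+e^-\to\Xi\bar\Xi$ with unpolarized beams, the matrix $C$ depends on the production angle $\theta$ and on two parameters, $\alpha_\psi$ and $\Delta\Phi$ [6,7]. With $z=\cos^2\theta$ it gives

$$
\|\Gamma\|^2=(1-\mathbf P^2)^2+2\tau(\tau+\mathbf P^2),\qquad
\tau=\frac{\alpha_\psi(1-z)}{1+\alpha_\psi z},
$$

$$
\mathbf P^2=\bar{\mathbf P}^2=\frac{(1-\alpha_\psi^2)\,z(1-z)\sin^2\Delta\Phi}{(1+\alpha_\psi z)^2}.
$$

For small cells the sum in Eq. (12) becomes an average over $\cos\theta$ with weight $1+\alpha_\psi z$. Without polarization this average is

$$
\mathcal K=1+\frac{2}{1+\alpha_\psi/3}\left[(1+\alpha_\psi)^2\,\frac{\arctan\sqrt{\alpha_\psi}}{\sqrt{\alpha_\psi}}-1-\frac{5\alpha_\psi}{3}\right], \tag{20}
$$

which equals $1.2796$ for the $J/\psi$ value $\alpha_\psi=0.58$. With polarization, $\mathbf P^2$ never exceeds $(1-\alpha_\psi)/4=0.105$, and its mean is at most $0.0601$. Jensen's inequality, applied to $(1-\mathbf P^2)^2/(1+2\mathbf P^2)$, then gives

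$$
\mathcal K\ge\frac{0.9399^2}{1.1202}+\frac{0.2796}{1.21}>1.019
$$

for every $\Delta\Phi$.

**Table I.** Sensitivities with unknown efficiency and unknown production. Entries marked $\le$ follow from Eq. (19) and are rounded up. Values in parentheses are the numerical results of Ref. [6], which need both inputs; those for $A_\Xi-A_\Lambda$ are derived from its errors on $A_\Xi$, $A_\Lambda$ and $A_\Xi+A_\Lambda$. The last column inserts the results of Ref. [6] into Eq. (17), with $\sigma_{\rm ST}=12.4$ for $\Delta\Phi=\pi/2$.

| Source of $\Xi^-\bar\Xi^+$ | $\mathcal K$ | $\alpha_\Xi$ | $\alpha_\Lambda$ | $A_\Xi-A_\Lambda$ | $\phi_\Xi$ | $\phi_\Xi$, Eq. (17) |
|---|---|---|---|---|---|---|
| $J/\psi$, $\Delta\Phi=0$ | 1.280 | ≤7.3 (2.0) | ≤11.7 (3.1) | ≤6.7 (6.0) | ≤6.0 (5.8) | 5.8 |
| $J/\psi$, $\Delta\Phi=\pi/2$ | >1.019 | ≤8.2 (1.9) | ≤13.1 (2.8) | ≤7.5 (5.3) | ≤6.7 (5.4) | 6.0 |
| $e^+e^-$, $\alpha_\psi=1$ | 1.712 | ≤6.4 (1.9) | ≤10.1 (2.7) | ≤5.8 (5.1) | ≤5.2 (5.0) | 5.0 |
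| $\eta_c$ (singlet) | 3 | ≤4.8 (1.6) | ≤7.7 (2.2) | ≤4.4 (3.9) | ≤3.9 (3.7) | 3.7 |

The results are collected in Table I. The three unpolarized rows provide a check. There Eq. (17) says that our $\phi_\Xi$ sensitivity equals that of Ref. [6], and the analytic bound indeed lies above those numerical values by no more than about 5%.

The cost differs between the three CP tests. For $\Delta\phi_\Xi$, with sensitivity $\sigma(\phi_\Xi)/\sqrt2$, it is zero without polarization and 11% at $\Delta\Phi=\pi/2$. For $A_\Xi-A_\Lambda$ it is at most about 12% without polarization and about 40% at $\Delta\Phi=\pi/2$.

The sum $A_\Xi+A_\Lambda$ is the expensive test. Conventionally it is measured through the distribution $1+\alpha\lambda c$ of each chain, which an unknown efficiency can imitate. It remains measurable, but Eq. (11) guarantees only $26.4/\sqrt{\mathcal K}$, compared with about 4 in Ref. [6]. This also accounts for the bounds on $\alpha_\Xi$ and $\alpha_\Lambda$ being three to five times the conventional errors.

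The method removes assumptions; it does not reduce statistical errors, and Eq. (5) has limits of its own. Track overlaps or a common kinematic fit can multiply the efficiency by a factor $1+\delta(x,y)$ that does not separate. To first order the estimates then shift by $I^{-1}E[\psi\delta]$. Each shift is thus at most the sensitivity times the root mean square of what remains of $\delta$ after subtracting the best approximation $f(x)+g(y)$. Smooth variation of the efficiencies and of $C$ within a cell violates Eq. (5) only at second order in the cell size, as an expansion about the cell centroid shows. Resolution, background, spin precession and spin-dependent interactions in material still require separate corrections. Our errors are asymptotic, assume many events per cell, and have not been tested with a detector simulation.

Scaling the BESIII yield [4] to the $3.4\times10^{12}$ $J/\psi$ expected in one year at STCF [10] gives about $2\times10^8$ reconstructed pairs. Table I then corresponds to a statistical error of $3\times10^{-4}$ on $\Delta\phi_\Xi$. Within Eq. (5), this precision requires no knowledge of how differently the detector accepts baryons and antibaryons. It also cannot be biased by parity or CP violation in the production, since both are absorbed in $C$. The spin correlation of a cascade pair thus suffices to measure all its decay parameters, even when the correlation itself is unknown.

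---

[1] R. Aaij *et al.* (LHCb), Nature **643**, 1223 (2025).

[2] T. D. Lee and C. N. Yang, Phys. Rev. **108**, 1645 (1957).

[3] J. F. Donoghue, X.-G. He, and S. Pakvasa, Phys. Rev. D **34**, 833 (1986).

[4] M. Ablikim *et al.* (BESIII), arXiv:2602.20524.

[5] N. Salone, P. Adlarson, V. Batozskaya, A. Kupsc, S. Leupold, and J. Tandean, Phys. Rev. D **105**, 116022 (2022).

[6] P. Adlarson and A. Kupsc, Phys. Rev. D **100**, 114005 (2019), arXiv:1908.03102.

[7] E. Perotti, G. Fäldt, A. Kupsc, S. Leupold, and J. J. Song, Phys. Rev. D **99**, 056008 (2019).

[8] M. Ablikim *et al.* (BESIII), Nature **606**, 64 (2022).

[9] X. Cao, Y.-T. Liang, and R.-G. Ping, arXiv:2404.00298.

[10] M. Achasov *et al.*, Front. Phys. **19**, 14701 (2024).

[11] G. G. Ohlsen and P. W. Keaton, Nucl. Instrum. Methods **109**, 41 (1973).

[12] M. Huang *et al.* (HyperCP), Phys. Rev. Lett. **93**, 011802 (2004).

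[13] See, for example, *Hyperon pair spin correlations in proton-proton and proton-lead collisions at LHC energies*, arXiv:2612.33371.

[14] J. Pei, T. Li, L. Wu, X. Hao, and X. Wang, arXiv:2510.08031.

[15] G. Osius, Ann. Statist. **37**, 459 (2009); H. Y. Chen, D. E. Rader, and M. Li, J. Am. Stat. Assoc. **110**, 1125 (2015).

[16] R. Sinkhorn, Ann. Math. Statist. **35**, 876 (1964).

[17] A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998), Chaps. 5 and 25.
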